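\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[textwidth=162mm,textheight=237mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pole}{pole}
\DeclareMathOperator{\dv}{div}
\title[A short proof of the volume bound]{A short proof of the volume bound for threefolds\\ with positive geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

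\begin{abstract}
Bie, Du and Yu showed that a complex projective threefold of general type with
positive geometric genus has canonical volume at least $1/30$, and more than
$1/30$ if its Euler characteristic is positive. We give a short proof. Apart
from the earlier theorem of Chen--Chen for $\chi\le0$, it needs no baskets, no
classification of surfaces and no machine computation. It also gives the larger
bound $5/144$ whenever the threefold has a nonzero holomorphic two-form.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

How small the canonical volume of a threefold can be depends on the holomorphic
forms that it carries. This paper concerns threefolds with a nonzero
three-form. We show that a nonzero two-form then forces a definite amount of
volume, and we deduce the sharp lower bound from this.

All varieties are complex. For a projective threefold $X$ with canonical
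singularities, the volume $\Vol(X)$ and the numbers $p_g(X)$, $q(X)$,
$h^{2,0}(X)$ are those of a resolution, so that
\[
\chi(\OO_X)=1-q(X)+h^{2,0}(X)-p_g(X).
\]
Our aim is a new proof of the main theorem of Bie--Du--Yu
\cite[Theorem 1.1]{BDY}.

\begin{theorem}\label{thm:main}
A projective threefold $X$ of general type with canonical singularities and
$p_g(X)>0$ satisfies $\Vol(X)\ge1/30$. This value is attained. If
$\chi(\OO_X)>0$, then $\Vol(X)>1/30$.
\end{theorem}

We obtain it from a statement which leaves a gap above $1/30$.

\begin{theorem}\label{thm:gap}
Let $X$ be as in Theorem~\ref{thm:main}. If $h^{2,0}(X)>0$, then
\[
\Vol(X)\ge\frac5{144}>\frac1{30}.
\]
\end{theorem}

We do not claim that $5/144$ is optimal. The description of the threefolds of
volume $1/30$ and of their moduli is derived from Theorem~\ref{thm:main} in
\cite[Section 9]{BDY}, and we do not repeat it.

Chen--Chen proved the bound $1/30$ for all threefolds of general type with
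$\chi\le0$ \cite[Theorem 1.1]{CC08}, and later the bound $1/75$ for $p_g=1$
\cite[Corollary 1.7]{CC15}. The difficult case is therefore $\chi>0$, where a
two-form is always present. Yu introduced differential operations on the
canonical ring built from such a form, and used them to prove that the
fourteenth canonical map is birational \cite{Yu}. The proof in \cite{BDY}
starts from that theorem and from the trace inequalities of \cite{BDY420}. It
reduces to three types of fibre of the four-canonical pencil, enumerates baskets
by computer, and excludes the possible relations in the canonical ring one at a
time. The value $1/30$ needs a further enumeration.

Our argument studies a single function. The ratio of a two-form to a three-form
is a rational vector field, whose action we denote by a prime. The vanishing of
$H^1(2K)$ gives a rational function $t$ which locally has the form
\[
t=u'+\tfrac12u^2+b,
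\]
with $u$ and $b$ having at most double poles along the canonical divisor. We
differentiate this Riccati equation and compare orders of poles. If the volume
is less than $5/144$, then $u$ is regular along the general fibre of $(t,t')$,
because its pole orders there are integers smaller than one. It follows that $t$
satisfies a rational differential equation of order two or three. An equation of
order two produces a six-canonical section which the volume does not allow. An
equation of order three forces the map $(t,t',t'')$ to have degree at least four,
while the volume allows degree at most three.

Section~\ref{sec:prelim} fixes notation and proves an intersection estimate.
Section~\ref{sec:schwarz} constructs $t$ and bounds the poles of its
derivatives. Sections~\ref{sec:second} and~\ref{sec:third} exclude the two kinds
of equation, and Section~\ref{sec:proof} proves the theorems.

\medskip
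\noindent\textbf{Attribution.}
Several ingredients come from \cite[Section 3]{Yu} and are also central in
\cite{BDY}: the vector field, the transverse components with their time
coordinate, the test of the first nonintegral exponent, and the Jacobian argument
which ends Section~\ref{sec:third}. Up to a constant factor, $t$ is a lift of
Yu's polar square of the three-form \cite[Proposition 3.5]{Yu}. That square is a
Rankin--Cohen bracket in the sense of \cite{Za}, and the gluing is the one used
for foliated projective structures \cite{DG}. Iterated derivatives are played
against the volume in \cite[Section 7.3]{BDY}, and we use this idea in
Lemma~\ref{lem:shape}. The new step is to keep the Riccati equation and apply it
on exceptional divisors and moving curves (Lemma~\ref{lem:poles}), which
determines the differential equation directly. Everything that we need from
\cite{Yu,BDY,BDY420} is proved below.

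\section{Preliminaries}\label{sec:prelim}

\subsection{Models and places}

Until Section~\ref{sec:proof}, $X$ satisfies the hypotheses of
Theorem~\ref{thm:gap}. Let $Y$ be a minimal model of $X$ \cite{KM}. It is
projective, $\mathbb Q$-factorial and terminal, its singularities are isolated
and rational, and $K_Y$ is nef and big. Put $V=\Vol(X)=K_Y^3$ and $\K=\C(Y)$. A
\emph{smooth model} is a projective resolution $\pi:W\to Y$, and we pass to
higher ones when convenient.

Fix a nonzero holomorphic three-form $s$ and a nonzero holomorphic two-form
$\alpha$. They are holomorphic and closed on every smooth model. Set
\[
D=\dv_Y(s),\qquad Q=\pi^*D,\qquad \E_m=\OO_Y(mD)\subset\K.
\]
Then $Q$ is effective, nef and big, and $\dv_W(s)-Q$ is effective and
$\pi$-exceptional. Since $\E_2\simeq\OO_Y(2K_Y)$, Kawamata--Viehweg vanishing
\cite[Theorem 1-2-5]{KMM} gives
\begin{equation}\label{eq:van}
H^1(Y,\E_2)=0.
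\end{equation}
Fix $r>0$ with $rD$ Cartier. A \emph{chart} is an open set $U\subset Y$ together
with a function $h$ such that $rD|_U=\dv(h)$.

A \emph{place} $p$ is either a prime divisor on a smooth model $W$, or a point
of a smooth curve $C\subset W$ which has no component in the support of $Q$. Let
$\sigma_p$ be the coefficient of $p$ in $Q$, respectively in $Q|_C$, and write
$\pole_p(f)=\max\{0,-\ord_pf\}$. In the second case $f$ is first restricted to
$C$. If the chart $U$ meets $\pi(p)$, then
\begin{equation}\label{eq:basic}
\pole_p(f)\le m\sigma_p\qquad\text{for } f\in\E_m(U),
\end{equation}
because $f^rh^m$ is regular on $U$. The left side of \eqref{eq:basic} is an
integer, whereas $\sigma_p$ is only rational.

\subsection{The derivation}

Define a derivation $f\mapsto f'$ of $\K$ by
\[
df\wedge\alpha=f's.
\]
On a chart $(U,h)$ put $u=h'/(rh)$.

\begin{lemma}\label{lem:der}
Let $(U,h)$ be a chart.
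\begin{enumerate}
\item[(a)] We have $u\in\E_2(U)$. If $f\in\E_m(U)$, then
$f'+muf\in\E_{m+1}(U)$, and hence $f'\in\E_{m+2}(U)$.
\item[(b)] If $f_1\in\E_2(U)$ and $f_2\in\E_3(U)$, then
$\bigl(\frac{dh}h\wedge df_1\wedge df_2\bigr)/s\in\E_7(U)$.
\item[(c)] If $\alpha$ pulls back to zero on a component $T$ of $D$, then
$\pole_T(f'/f)\le\sigma_T$ for all $f\in\K^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaves $\E_m$ are reflexive, so we may work analytically near a smooth
point of $Y$. Choose a holomorphic $g$ with $g^r=h$. The form $s/g$ vanishes
nowhere, so $\partial f=gf'$ defines a holomorphic vector field $\partial$. Now
$u=\partial g/g^2$, and for holomorphic $\phi,\phi_1,\phi_2$ we have
\[
\Bigl(\frac\phi{g^m}\Bigr)'+mu\,\frac\phi{g^m}=\frac{\partial\phi}{g^{m+1}},
\qquad
\frac{dg}g\wedge d\frac{\phi_1}{g^2}\wedge d\frac{\phi_2}{g^3}
=\frac{dg\wedge d\phi_1\wedge d\phi_2}{g^6}.
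\]
This proves (a) and (b). In (c), let $\rho$ be a local equation of $T$. Then
$d\rho\wedge\alpha$ vanishes along $T$, so $\partial$ is tangent to $T$ and
$\partial f/f$ is regular along $T$.
\end{proof}

\subsection{Degrees of moving curves}

Let $f_1,f_2\in\K$ be algebraically independent. Take a smooth model on which
both are morphisms to $\PP^1$, and let $C$ be a general fibre of $(f_1,f_2)$. It
is smooth and possibly disconnected. Each component has trivial normal bundle
and moves in a covering family. Since $K_W$ is big, each component has genus at
least two. The number
\[
\xi(f_1,f_2)=Q\cdot C
\]
does not depend on the model. The following estimate is standard; compare
\cite[(2.1)]{CC08}.

\begin{lemma}\label{lem:degree}
Suppose that $f_1\in H^0(Y,\E_{m_1})$, and that $\pole_E(f_2)\le m_2\sigma_E$ for
every prime divisor $E\subset W$ along which $f_1$ is regular. Then
$\xi(f_1,f_2)\le m_1m_2V$.
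\end{lemma}

\begin{proof}
Let $F$ be a general fibre of $f_1$. The polar divisor of $f_1$ is at most
$m_1Q$, so $Q^2F\le m_1V$. Let $P$ be the polar divisor of $f_2$. The function
$f_1$ is regular along each component of $P$ which meets $F$, so
$P|_F\le m_2Q|_F$. As $Q$ is nef, $QC=QFP\le m_2Q^2F$.
\end{proof}

\section{The Schwarzian function}\label{sec:schwarz}

\subsection{Construction and pole estimates}

\begin{proposition}\label{prop:t}
There is a function $t\in\K$ such that, on every chart,
\begin{equation}\label{eq:riccati}
t=u'+\tfrac12u^2+b\qquad\text{with } b\in\E_2(U).
\end{equation}
\end{proposition}

\begin{proof}
On the overlap of two charts, $e=u_1-u_2$ equals $\varepsilon'/(r\varepsilon)$
for a unit $\varepsilon$. Lemma~\ref{lem:der}(a) shows that $e$ is a section of
$\E_1$, and then that
\[
(u_1'+\tfrac12u_1^2)-(u_2'+\tfrac12u_2^2)=(e'+u_2e)+\tfrac12e^2
\]
is a section of $\E_2$. The functions $u'+\frac12u^2$ therefore define a global
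section of $\K/\E_2$. It lifts to $\K$ by \eqref{eq:van}.
\end{proof}

We fix such a function $t$. On a chart put $w_0=1$, $w_1=u$, and
\begin{equation}\label{eq:w}
\begin{aligned}
w_2&=t+\tfrac32u^2,\\
w_3&=t'+6ut+3u^3,\\
w_4&=t''+10ut'+6t^2+30u^2t+\tfrac{15}2u^4,\\
w_5&=t'''+15ut''+22tt'+75u^2t'+90ut^2+150u^3t+\tfrac{45}2u^5.
\end{aligned}
\end{equation}
Differentiating, and substituting $u'=t-\frac12u^2-b$, we find
\[
w_{n+1}=w_n'+(n+1)uw_n+\tbinom{n+1}2\,b\,w_{n-1}\qquad(1\le n\le4).
\]
By Lemma~\ref{lem:der}(a) and induction,
\begin{equation}\label{eq:wE}
w_n\in\E_{n+1}(U)\qquad(0\le n\le5).
\end{equation}

\begin{lemma}[Pole estimates]\label{lem:poles}
Let $p$ be a place and put $\sigma=\sigma_p$.
\begin{enumerate}
\item[(a)] For every $i\ge0$, the derivative $t^{(i)}$ lies in
$H^0(Y,\E_{2i+4})$.
\item[(b)] If $t$ or $t'$ is regular at $p$, then $t,t',t''$ have poles of order
at most $3\sigma,\frac92\sigma,6\sigma$.
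\item[(c)] If $t$ is regular at $p$ and $\sigma<2/3$, then $t',t'',t'''$ have
poles of order at most $4\sigma,5\sigma,6\sigma$.
\item[(d)] If $\sigma<1$, then $\pole_p(t''')\le5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $t=w_2-\frac32u^2\in\E_4(U)$ on every chart, (a) follows from
Lemma~\ref{lem:der}(a).

Choose a chart meeting $\pi(p)$. By \eqref{eq:basic} and \eqref{eq:wE} we have
$\pole_p(w_n)\le(n+1)\sigma$. Give $w_n$ weight $n$. Solving \eqref{eq:w}
successively writes $t^{(i)}$, for $i\le3$, as a homogeneous polynomial of weight
$i+2$ in $w_1,\dots,w_5$. Therefore
\begin{equation}\label{eq:hom}
\pole_p(w_n)\le n\lambda\ \ (1\le n\le5)
\quad\Longrightarrow\quad
\pole_p(t^{(i)})\le(i+2)\lambda\ \ (0\le i\le3).
\end{equation}
If $\sigma<1$, the integer $\pole_p(w_n)$ is at most $n$. Taking $\lambda=1$
proves (d).

The first two of these polynomials are
\[
t=w_2-\tfrac32u^2,\qquad t'=w_3-6uw_2+6u^3.
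\]
If $\pole_p(u)>\frac32\sigma$, the last term in each expression has a strictly
larger pole than the others, so $t$ and $t'$ both have poles. Under the
hypothesis of (b) we thus have $\pole_p(u)\le\frac32\sigma$. Now \eqref{eq:hom}
applies with $\lambda=\frac32\sigma$ and proves (b).

In (c) the same inequality gives $\pole_p(u)<1$, so $u$ is regular at $p$. The
three bounds follow in turn from the formulas for $w_3$, $w_4$ and $w_5$.
\end{proof}

\subsection{Transverse components}

A component $T$ of $Q$ is \emph{transverse} if the pullback of $\alpha$ to $T$ is
nonzero. Such a component exists. Indeed, $Q$ is numerically the sum of an ample
and an effective $\mathbb Q$-divisor, and so
\[
\sum_T\sigma_T\int_T\alpha\wedge\bar\alpha
=\int_Wc_1(Q)\wedge\alpha\wedge\bar\alpha>0.
\]

Let $T$ be transverse and put $\ell=\ord_T(s)$, so that $\ell\ge\sigma_T>0$. Near
a general point of $T$, Darboux's theorem gives $\alpha=dy_1\wedge dy_2$, where
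$y_1,y_2$ restrict to coordinates on $T$. For a local equation $\rho$ of $T$, the
form $s$ is a unit times $\rho^\ell\,d\rho\wedge\alpha$. We integrate in $\rho$
and take an $(\ell+1)$-th root. After this change of $\rho$,
\[
s=d\tau\wedge dy_1\wedge dy_2,\qquad \tau=\rho^{\ell+1},\qquad
f'=\partial f/\partial\tau.
\]
Let $\M$ be the field of germs of meromorphic functions of $y_1,y_2$. Expansion
in $\rho$ embeds $\K$ in $\M((\tau^{1/(\ell+1)}))$. The \emph{order} of a series
is its least exponent of $\tau$, and $O(\tau^j)$ denotes a series of order at
least $j$.

\begin{lemma}\label{lem:lead}
At a transverse component, $t$ has leading term $c\tau^{-2}$ with $c\in\C^*$.
\end{lemma}

\begin{proof}
Put $\epsilon=\sigma_T/(\ell+1)$, so that $0<\epsilon<1$. The function $h$ has
order $r\epsilon$, and hence $u$ has leading term $\epsilon\tau^{-1}$. By
\eqref{eq:basic}, $b=O(\tau^{-2\epsilon})$. Now \eqref{eq:riccati} gives
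$c=\frac12\epsilon^2-\epsilon\ne0$.
\end{proof}

For $0\ne R\in\C(t)$, let $\deg R$ be the degree of the numerator minus that of
the denominator. Then $R$ has the even order $-2\deg R$, and $Rt'$ has the odd
order $-2\deg R-3$. So the leading terms of the two summands in $R_1t'+R_2$ never
cancel. We refer to this as \emph{parity}.

\begin{lemma}\label{lem:indep}
If $V<1/4$, then $t$ and $t'$ are algebraically independent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lead}, $t'\ne0$. Suppose that $t'$ is algebraic over $\C(t)$,
and let $\psi:W\to\Gamma$ be the Stein factorization of $t$. Then $\eta=dt/t'$ is
a nonzero rational one-form on $\Gamma$, and $s=\psi^*\eta\wedge\alpha$. The
integral of the closed form $\alpha\wedge\bar\alpha$ over a smooth fibre of
$\psi$ is constant, and it is positive because $s\ne0$. Since $s$ is square
integrable, Fubini's theorem shows that $\eta$ is square integrable. Thus $\eta$
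is holomorphic and $g(\Gamma)\ge1$.

As $Y$ has rational singularities, $\psi$ descends to a morphism on $Y$
\cite[Lemma 8.1]{Ka}. Its general fibre $F$ is a smooth surface, and
$K_F=K_Y|_F$ is nef and big. The polar divisor of $t$ contains a fibre and is at
most $4D$. Hence $4V\ge K_F^2\ge1$.
\end{proof}

\subsection{Three families of curves}

In Sections~\ref{sec:second} and~\ref{sec:third} we assume
\begin{equation}\label{eq:small}
V<\frac5{144}.
\end{equation}
The field $k=\C(t,t')$ then has transcendence degree two. By
Lemma~\ref{lem:degree} and Lemma~\ref{lem:poles}(a),(b),
\begin{align}
\xi(t,t')&\le18V<\tfrac58,\label{eq:xi1}\\
\xi(t,f)&\le24V<\tfrac56,\label{eq:xi2}\\
\xi(t',t'')&\le36V<\tfrac54.\label{eq:xi3}
\end{align}
In \eqref{eq:xi2}, $f$ is either $t''+\mu t'$ with $\mu\in\C$ or an element of
$H^0(Y,\E_6)$. Each inequality holds whenever its two functions are
algebraically independent.

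\section{Exclusion of a second-order equation}\label{sec:second}

In this section we suppose that $t''$ is algebraic over $k$.

\begin{lemma}\label{lem:37}
Every component $G$ of a general fibre of $(t,t')$ satisfies $Q\cdot G\ge3/7$.
\end{lemma}

\begin{proof}
Let $E$ be a component of $\dv_W(s)$ which meets $G$, and put $m_E=\ord_E(s)$.
The functions $t,t'$ are regular along $E$ and algebraically independent on it.
If $\sigma_E=0$, then $E$ would be exceptional with centre not contained in $D$.
This is impossible, since $t$ and $t'$ are regular on $Y\setminus D$. So
$\sigma_E>0$, and Lemma~\ref{lem:lead} shows that $\alpha$ pulls back to zero on
$E$. We may assume that $\sigma_E<1/2$ for every such $E$. We claim that
\begin{equation}\label{eq:disc}
m_E+1\le7\sigma_E.
\end{equation}

First we restrict the derivation to $E$. At a general point of $E$ take
coordinates $x_1=t$, $x_2=t'$ and $\rho$, with $E=\{\rho=0\}$. Write
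$s=S\,dx_1\wedge dx_2\wedge d\rho$. Then
\[
\alpha=S\,(t'\,dx_2\wedge d\rho-t''\,dx_1\wedge d\rho+\rho'\,dx_1\wedge dx_2).
\]
The function $t''$ is regular along $E$, being algebraic over $k$. Since
$d\alpha=0$, the function
\[
\partial_\rho(S\rho')=-\partial_{x_1}(St')-\partial_{x_2}(St'')
\]
is divisible by $\rho^{m_E}$. Moreover $S\rho'$ is holomorphic and vanishes on
$E$. Hence $\rho$ divides $\rho'$. The derivation thus preserves the local ring
of $E$ and its maximal ideal, and it induces a derivation of $\C(E)$.

Choose a chart meeting $\pi(E)$. As $2\sigma_E<1$, both $u$ and $b$ are regular
along $E$. By \eqref{eq:riccati}, one of them is nonconstant on $E$; call it
$f_1\in\E_2(U)$. The three functions
\[
u,\qquad w_2,\qquad f_1'+2uf_1
\]
lie in $\E_3(U)$ and are regular along $E$. Suppose that on $E$ they are all
algebraic over $\C(f_1)$. Then so are $t$ and $f_1'$. The algebraic closure of
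$\C(f_1)$ in $\C(E)$ is therefore stable under the derivation and contains both
$t$ and $t'$, which is impossible. So one of the three functions, say $f_2$, is
algebraically independent of $f_1$ on $E$.

The form $\frac{dh}h\wedge df_1\wedge df_2$ has a simple pole along $E$, with
nonzero residue $r\sigma_E\,df_1\wedge df_2$. Its quotient by $s$ has a pole of
order $m_E+1$, and Lemma~\ref{lem:der}(b) gives \eqref{eq:disc}. Summing over
$E$, we obtain
\[
7\,Q\cdot G\ge\sum_E(m_E+1)\,E\cdot G\ge K_W\cdot G+1=2g(G)-1\ge3.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:second}
Under \eqref{eq:small}, the function $t''$ cannot be algebraic over $k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:37} and \eqref{eq:xi1}, the general fibre of $(t,t')$ is
connected. So $k$ is algebraically closed in $\K$, and $t''\in k$.

Let $f\in k$ have degree $d\ge1$ as a map in the variable $t'$ over $\C(t)$. A
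general fibre of $(t,f)$ is a union of $d$ fibres of $(t,t')$, so
$\xi(t,f)\ge3d/7$. Since $6/7>5/6$, inequality \eqref{eq:xi2} shows:
\begin{quote}
$(*)$ The functions $t''+\mu t'$, and all elements of $k\cap H^0(Y,\E_6)$, have
degree at most one in $t'$.
\end{quote}
If $t''$ had a pole at a finite value of $t'$, then $t''+\mu t'$ would have
degree at least two for general $\mu$. Hence
\begin{equation}\label{eq:second}
t''=A(t)\,t'+B(t),\qquad A,B\in\C(t).
\end{equation}

Expand $t=\sum_jc_j\tau^j$ at a transverse component, with $c_{-2}=c$. The left
side of \eqref{eq:second} has leading term $6c\tau^{-4}$. By parity,
$\deg A\le0$, and $B$ has leading term $(6/c)t^2$ at $t=\infty$. In particular
$B$ determines $c$. For $j>-2$, let $t_{<j}$ be the sum of the terms of $t$ with
exponent less than $j$. Comparing coefficients in \eqref{eq:second}, we see that
\[
\bigl(j(j-1)-12\bigr)c_j=(j+3)(j-4)\,c_j
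\]
is the coefficient of $\tau^{j-2}$ in $A(t_{<j})\,t_{<j}'+B(t_{<j})$. By
induction on $j$,
\[
t=c\tau^{-2}+c_{-1}\tau^{-1}+c_0+O(\tau),
\]
where $c,c_{-1},c_0$ are complex numbers depending only on $A$ and $B$. They are
therefore the same at all transverse components.

Modulo $O(\tau^{-3})$, the series $t'^2,t^3,tt',t^2$ have integral exponents and
depend only on these three numbers. Their orders are $-6,-6,-5,-4$. We can thus
choose $\lambda_i\in\C$ such that
\[
H=t'^2+\lambda_1t^3+\lambda_2tt'+\lambda_3t^2=O(\tau^{-3})
\]
at every transverse component.

The function $H$ is regular on $Y\setminus D$. Let $T$ be a component of $D$, of
multiplicity $\ell$. If $T$ is transverse, then $\pole_T(H)\le3(\ell+1)\le6\ell$.
Otherwise Lemma~\ref{lem:der}(c) and \eqref{eq:riccati} show that $u,t,t'$ have
poles of order at most $\ell,2\ell,3\ell$, and again $\pole_T(H)\le6\ell$. So
$H\in H^0(Y,\E_6)$. It has degree two in $t'$, which contradicts $(*)$.
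\end{proof}

\section{Exclusion of a third-order equation}\label{sec:third}

By Proposition~\ref{prop:second}, the functions $t,t',t''$ are algebraically
independent. Put
\[
\K_0=\C(t,t',t''),\qquad \delta=[\K:\K_0].
\]

\subsection{The shape of the equation}

\begin{lemma}\label{lem:linear}
We have $2\le\delta\le3$ and $t'''\in k\,t''+k$.
\end{lemma}

\begin{proof}
Let $G$ be the generic fibre of $(t,t')$, a smooth projective curve over $k$.
Its closed points are prime divisors $E\subset W$ along which $t$ is regular, and
they satisfy $\sigma_E<5/8<2/3$ by \eqref{eq:xi1}. By Lemma~\ref{lem:poles}(c),
the functions $1,t'',t'''$ are sections of the divisor
$\Delta=\lfloor6Q\rfloor|_G$. Since $6\cdot\frac58<4$, we have $\deg\Delta\le3$.

The function $t''$ has degree $\delta$ on $G$, so $\delta\le3$. Each geometric
component of $G$ has genus at least two, and $t''$ has degree at least two on it.
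Hence $G$ is geometrically connected and $\delta\ge2$. Riemann--Roch and
Clifford's theorem give $h^0(G,\Delta)\le2$, so $1$ and $t''$ span
$H^0(G,\Delta)$.
\end{proof}

Write $t'''=\Phi(t,t',t'')$. The field $\K_0$ is stable under the derivation.

\begin{lemma}\label{lem:shape}
There is a number $t_0\in\C$ such that
\begin{equation}\label{eq:shape}
\Phi=(A_1t'+A_0)\,t''+B_2t'^2+B_1t'+B_0,
\qquad A_i,B_i\in\frac1{t-t_0}\,\C[t].
\end{equation}
The residue $\beta$ of $A_1$ at $t_0$ is an integer.
\end{lemma}

\begin{proof}
We restrict to two families of lines $\Lambda$ in the affine space with
coordinates $t,t',t''$. In each case the corresponding general fibre $C\subset W$
maps to $\Lambda\cup\{\infty\}$ with degree $\delta$. If an element of $\K_0$ has
a pole of order $n$ at a point of this projective line, then its poles on $C$
above that point have total order $n\delta$. Write
$Q\cdot C=\sigma_\infty+\sigma_{\rm fin}$, where the two terms are the sums of
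$\sigma_p$ over the points above $\infty$ and above $\Lambda$.

\smallskip
\emph{Lines on which $t$ is constant.} Let $C$ be a general fibre of
$(t,t''+\mu t')$, with $\mu$ general. Then $\Lambda$ is a general line in a
general plane $t=\text{constant}$, with coordinate $t'$. By \eqref{eq:xi2},
$Q\cdot C<5/6$.

We have $\sigma_\infty\ge1/2$. This is clear if some point above $\infty$ has
$\sigma_p\ge2/3$. Otherwise Lemma~\ref{lem:poles}(c), applied to $t'$, gives
$4\sigma_\infty\ge\delta\ge2$. Hence $\sigma_{\rm fin}<1/3$. By
Lemma~\ref{lem:poles}(c), the poles of $t'''$ above $\Lambda$ have total order at
most $6\sigma_{\rm fin}<2\le\delta$. So $\Phi$ has no pole on $\Lambda$, and
therefore $\Phi\in\C(t)[t',t'']$.

Next, the poles of $t'''$ on $C$ have total order at most five. If every
$\sigma_p$ is less than $2/3$, this follows from Lemma~\ref{lem:poles}(c).
Otherwise one point has $2/3\le\sigma_p<5/6$, and it contributes at most five by
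Lemma~\ref{lem:poles}(d). The other points then have $\sigma_p<1/6$ and
contribute nothing. Since $\delta\ge2$, the total degree of $\Phi$ in $t',t''$ is
at most two. Together with Lemma~\ref{lem:linear}, this gives \eqref{eq:shape}
with coefficients in $\C(t)$.

\smallskip
\emph{Lines on which $t'$ and $t''$ are constant.} Let $C$ be a general fibre of
$(t',t'')$, so that $t$ is a coordinate on $\Lambda$. Lemma~\ref{lem:poles}(b),
applied to $t$, gives $3\sigma_\infty\ge\delta\ge2$. By \eqref{eq:xi3},
\[
\sigma_{\rm fin}<\tfrac54-\tfrac23=\tfrac7{12}<\tfrac23.
\]
By Lemma~\ref{lem:poles}(c), the poles of $t'''$ above $\Lambda$ have total order
less than $7/2<2\delta$. So the common denominator of the $A_i$ and $B_i$ has
degree at most one, which proves \eqref{eq:shape}. Similarly
$t^{(10)}\in H^0(Y,\E_{24})$, so its poles above $\Lambda$ have total order less
than $14<8\delta$. Consequently, as an element of $\K_0$, the function $t^{(10)}$
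has a pole of order less than eight along the plane $t=t_0$.

\smallskip
\emph{The residue.} Put $x=t-t_0$ and
\[
R=(x\Phi)|_{x=0}=(\beta t'+\gamma)\,t''+R_0(t'),
\]
where $\gamma\in\C$ and $R_0$ is a polynomial. For $P\in\C[x,t',t'']$, the
function $x^{n+1}(x^{-n}P)'$ is a polynomial congruent to
$R\,\partial P/\partial t''-nt'P$ modulo $x$. By induction on $n\ge1$, the
function $x^nt^{(n+2)}$ is a polynomial and
\[
x^nt^{(n+2)}\equiv R\prod_{j=1}^{n-1}\bigl((\beta-j)t'+\gamma\bigr)\pmod x.
\]
If $\beta\notin\Z$, the right side is nonzero. Then $t^{(10)}$ has a pole of order
eight along $t=t_0$, a contradiction.
\end{proof}

\subsection{The expansion at a transverse component}

Fix a transverse component $T$, with coordinates $\tau,y_1,y_2$ as in
Section~\ref{sec:schwarz}. Put
\[
J=\frac{dt\wedge dt'\wedge dt''}{s}
=\det\frac{\partial(t,t',t'')}{\partial(\tau,y_1,y_2)}\in\K^*.
\]

\begin{lemma}\label{lem:integral}
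The expansion of $t$ at $T$ lies in $\M((\tau))$.
\end{lemma}

\begin{proof}
We first bound the coefficients in \eqref{eq:shape} by Fuchs' classical argument.
Put $\Phi_i=\partial\Phi/\partial t^{(i)}$. The three partial derivatives of $t$
with respect to $\tau,y_1,y_2$ solve the linear equation
\[
\eta'''=\Phi_2\eta''+\Phi_1\eta'+\Phi_0\eta.
\]
Their Wronskian is $J\ne0$, so they are linearly independent over $\M$. Their
span has a basis $\eta_1,\eta_2,\eta_3$ with distinct orders $j_1,j_2,j_3$. For
$n=1,2,3$,
\[
\frac{\tau^3\eta_n'''}{\eta_n}
=\sum_{i=0}^2(\tau^{3-i}\Phi_i)\,\frac{\tau^i\eta_n^{(i)}}{\eta_n}.
\]
Regard this as a linear system for the unknowns $\tau^{3-i}\Phi_i$. All its
entries are $O(1)$. At $\tau=0$ its matrix has rows $(1,j_n,j_n(j_n-1))$ and is
invertible. Hence
\[
\Phi_2=A_1t'+A_0=O(\tau^{-1}),\qquad
\Phi_1=A_1t''+2B_2t'+B_1=O(\tau^{-2}).
\]
By parity, the first estimate gives $\deg A_1\le-1$ and $\deg A_0\le0$. Then
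$A_1t''=O(\tau^{-2})$, and the second gives $\deg B_2\le-1$ and $\deg B_1\le1$.
The equation $t'''=\Phi$ now gives $B_0=O(\tau^{-5})$, so $\deg B_0\le2$. In
particular $A_1=\beta/(t-t_0)$.

Expand the $A_i$ and $B_i$ in powers of $1/t$, and give $t,t',t''$ the weights
$2,3,4$. For some $\kappa\in\C$ we obtain
\begin{equation}\label{eq:dominant}
t'''=\beta\,\frac{t't''}t+\kappa\,tt'+(\text{monomials of weight at most }4).
\end{equation}
The coefficient of $\tau^{-5}$ gives $\kappa c=12-6\beta$.

Suppose that $t$ has a term with nonintegral exponent, and let $c_j\tau^j$ be the
first one. Thus $j>-2$. The earlier terms alone produce only integral exponents
in \eqref{eq:dominant}. Adding the remaining terms changes a monomial of weight
$n$ by $O(\tau^{j+2-n})$. So the coefficient of $\tau^{j-3}$ comes only from
linearizing the three terms of weight five. It shows that $c_j$ is annihilated by
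\[
j(j-1)(j-2)+2\beta(j^2-4j-6)+\kappa c\,(2-j)=(j+3)(j-4)(j-2+2\beta).
\]
All three roots are integers by Lemma~\ref{lem:shape}. Hence $c_j=0$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:third}
The inequality \eqref{eq:small} cannot hold.
\end{proposition}

\begin{proof}
Let $\K_1\subset\K$ be the subfield of functions whose expansion at $T$ lies in
$\M((\tau))$. A rational function with a simple zero along $T$ has order
$1/(\ell+1)$, and $\ell\ge1$. So $\K_1\ne\K$.

By Lemma~\ref{lem:integral}, the field $\K_1$ contains $\K_0$ and the Jacobian
$J$. If $J\in\K_0$, then $s$ is the pullback of the nonzero rational three-form
$dt\wedge dt'\wedge dt''/J$ on $\PP^3$. That form is square integrable because
$s$ is, and so it is holomorphic. This is impossible, and therefore
$\K_1\ne\K_0$. We conclude that
\[
\delta=[\K:\K_1]\,[\K_1:\K_0]\ge4,
\]
contrary to Lemma~\ref{lem:linear}.
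\end{proof}

\section{Proof of the volume theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The hypotheses provide the forms $s$ and $\alpha$. Proposition~\ref{prop:third}
then gives $\Vol(X)\ge5/144$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $h^{2,0}(X)>0$, Theorem~\ref{thm:gap} gives $\Vol(X)\ge5/144>1/30$. This covers
the case $\chi(\OO_X)>0$, in which $h^{2,0}(X)\ge p_g(X)+q(X)>0$.

If $h^{2,0}(X)=0$, then $\chi(\OO_X)=1-q(X)-p_g(X)\le0$. Every smooth projective
threefold of general type with $\chi\le0$ has volume at least $1/30$
\cite[Theorem 1.1(i)]{CC08}, and we apply this to a resolution of $X$.

Finally, a general hypersurface of degree $28$ in $\PP(1,3,4,5,14)$ has terminal
singularities and canonical sheaf $\OO(1)$; see \cite{IF} and
\cite[Example 1.2]{CC08}. Its geometric genus is one and its volume is
$28/(3\cdot4\cdot5\cdot14)=1/30$.
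\end{proof}

\end{document}
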